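\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ffi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\Cc}{\mathrm{C}^\infty_{\mathrm{c}}}
\newcommand{\HH}{\mathcal{H}}

\title[A direct approach to $s$-fractional heat flows]{A direct approach to $s$-fractional heat flows in the limits $s\to 0^+$ and $s\to 1^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Crismale, De Luca, Kubin, Ninno and Ponsiglione on the limits as $s\to0^+$ and $s\to1^-$ of the $s$-fractional heat flows in a bounded Lipschitz set, with homogeneous Dirichlet conditions. One argument covers the three limit equations: an ODE, the $0$-fractional heat equation and the classical heat equation.

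We first pass to the weak limit in the equation. Then we use that $\|u(t)\|^2=\langle u(2t),u(0)\rangle$ is a convex function of time, whose first two derivatives are multiples of the energy and of the dissipation. This turns weak convergence into convergence of the solutions and of their energies, without $\Gamma$-convergence, compact embeddings or time discretization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
This note concerns the scaled and renormalized $s$-fractional heat equations
\[
u_t=-s(-\Delta)^su,\qquad u_t=-(-\Delta)^su+\frac{d\omega_d}{s}u,\qquad u_t=-(1-s)(-\Delta)^su
\]
in a bounded Lipschitz set $\Omega\subset\R^d$, with $u=0$ outside $\Omega$. Here $s\in(0,1)$ and $\omega_d$ is the volume of the unit ball. The main results of Crismale, De Luca, Kubin, Ninno and Ponsiglione \cite[Theorems 4.4--4.6]{CDKNP} identify the limits of the first two flows as $s\to0^+$, and of the third as $s\to1^-$. They are, respectively,
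\[
u_t=-d\omega_d\,u,\qquad u_t=-(-\Delta)^0u,\qquad u_t=\frac{\omega_d}{2}\Delta u,
\]
where $(-\Delta)^0$ is a variant of the logarithmic Laplacian of \cite{CW}. If the initial data converge in $L^2$ with bounded energies, the solutions converge weakly in $H^1([0,T];L^2(\Omega))$. If the data are \emph{well prepared}, that is, if their energies converge to the energy of the limit datum, then the convergence is strong and the energies converge at all times. Our purpose is to prove these results in a simpler way.

The energies in question are built from the Gagliardo seminorms, whose pointwise limits were found in \cite{BBM} for $s\to1^-$ and in \cite{MS} for $s\to0^+$. The proof in \cite{CDKNP} establishes three separate compactness and $\Gamma$-convergence theorems, and transfers them to the flows through uniform error estimates for minimizing movements. The same scheme has since been applied to other energies in \cite{DMPS,KPT,KSS}.

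A second route is offered by Mosco convergence. There one proves a liminf inequality and constructs recovery sequences, and then invokes the general theory \cite{At,Mo} to pass from energies to resolvents and from resolvents to flows. For nonlocal-to-local limits see \cite{FKV}. Mosco convergence is deduced from convergence of L\'evy symbols in \cite{SU} on the whole space, and in \cite{KRS} on domains, by probabilistic methods.

We work with the solutions directly. In each of the three cases the operator is a Fourier multiplier plus a bounded operator, and the symbols converge pointwise by an elementary computation. This is enough to pass to the weak limit in the equation. The remaining assertions concern quadratic quantities, to which weak convergence does not usually apply. However, a solution $u$ of a symmetric linear equation with energy $E$ satisfies
\[
\Phi(t):=\|u(t)\|^2=\langle u(2t),u(0)\rangle,\qquad \Phi'(t)=-4E(u(t)),\qquad \Phi''(t)=4\|u_t(t)\|^2 .
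\]
By the first identity, weak convergence at time $2t$ gives strong convergence at time $t$. By the third, $\Phi$ is convex, so its derivative passes to the limit as well. By the second, this is the convergence of the energies.

The argument yields slightly more than is stated in \cite{CDKNP}: the energies converge at every positive time for all the data considered, and well-preparedness is necessary for strong $H^1$ convergence. Apart from basic real and functional analysis, we only use the spectral theorem for closed quadratic forms. The $\Gamma$-convergence results of \cite{CDKNP} and its abstract theorem on nonlinear flows are neither used nor reproved. A few misprints in the statements of \cite{CDKNP} are discussed in Remark \ref{rem:misprints}.

The single ingredients are known, and our contribution is the way they are combined. The splitting of the kernel at distance $1$ is taken from \cite{CDKNP}. The Fourier form of the seminorms is classical \cite{DPV}, and symbols are used for related limits in \cite{SU,KPT,KRS}. The density lemma follows the usual translation argument \cite[Theorem 3.29]{McL}. The equivalence of weak and strong convergence for self-adjoint semigroups can be found in \cite[Theorem 3.1]{CtE}, and the convergence of derivatives of convex functions in \cite[Theorem 25.7]{Ro}. We include the proofs of what we need from these sources.

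Section \ref{sec:symbols} describes the energies in Fourier variables, Section \ref{sec:general} contains the stability argument, and Section \ref{sec:main} applies it to the three families of flows.

\section{The symbols of the squared $s$-Gagliardo seminorms as $s\to0^+$ and $s\to1^-$}\label{sec:symbols}
Throughout, $d\ge1$ and $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary. Functions in $L^2(\Omega)$ are real valued and are extended by zero to $\R^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$, $\widehat u$ for the unitary Fourier transform, and $\tau_zu:=u(\cdot+z)$.

For $s\in(0,1)$ the energies are
\[
F^s(u):=\frac12\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\ud y\ud x=\frac12\int_{\R^d}\frac{\|\tau_zu-u\|^2}{|z|^{d+2s}}\ud z .
\]
We also set $F^0(u):=\frac{d\omega_d}{2}\|u\|^2$ on $L^2(\Omega)$, and $F^1(u):=\frac{\omega_d}{4}\|\nabla u\|^2$ on $H^1_0(\Omega)$. For $s\in[0,1)$ let
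\[
g_s(\xi):=\int_{B_1}\frac{2-2\cos(z\cdot\xi)}{|z|^{d+2s}}\ud z,\qquad
K_su(x):=2\int_{\Omega\setminus B_1(x)}\frac{u(y)}{|x-y|^{d+2s}}\ud y\quad(x\in\Omega),
\]
and define the renormalized energies
\begin{equation}\label{Fhat}
\hat F^s(u):=\frac12\int_{B_1}\frac{\|\tau_zu-u\|^2}{|z|^{d+2s}}\ud z-\frac12\langle K_su,u\rangle
=\frac12\int_{\R^d}g_s|\widehat u|^2\ud\xi-\frac12\langle K_su,u\rangle ,
\end{equation}
where the equality is Plancherel's theorem. Expanding $\|\tau_zu-u\|^2$ for $|z|\ge1$ gives
\begin{equation}\label{split}
F^s=\hat F^s+\frac1sF^0\qquad\text{for }s\in(0,1).
\end{equation}

\subsection{Limits of the symbols}
\begin{lemma}\label{lem:symbols}
For $s\in[0,1)$ we have $0\le g_s(\xi)\le\frac{\omega_d}{2(1-s)}|\xi|^2$, and $K_s$ is a symmetric operator on $L^2(\Omega)$ of norm at most $2|\Omega|$. Moreover:
\begin{itemize}
\item[(i)] as $s\to0^+$, $g_s\to g_0$ pointwise and $K_s\to K_0$ in operator norm;
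\item[(ii)] as $s\to1^-$, $(1-s)g_s(\xi)\to\frac{\omega_d}{2}|\xi|^2$ for every $\xi\in\R^d$.
\end{itemize}
\end{lemma}
\begin{proof}
In polar coordinates, $\int_{B_1}(z\cdot\xi)^2|z|^{-d-2s}\ud z=\frac{\omega_d}{2(1-s)}|\xi|^2$ and $\int_{B_1}|z|^{4-d-2s}\ud z\le\frac{d\omega_d}{2}$. Since $r^2-\frac{r^4}{12}\le2-2\cos r\le r^2$, it follows that
\[
0\le\frac{\omega_d}{2(1-s)}|\xi|^2-g_s(\xi)\le\frac{d\omega_d}{24}|\xi|^4 .
\]
This proves (ii) and the bound on $g_s$. For $s\le\frac12$ the integrand defining $g_s$ is at most $|\xi|^2|z|^{1-d}$, so $g_s\to g_0$ by dominated convergence. The kernels of $K_s$ are symmetric and bounded by $2$. As $s\to0^+$ they converge pointwise, hence in $L^2(\Omega\times\Omega)$, to the kernel of $K_0$.
\end{proof}

\subsection{Density of smooth functions}
Set $g_1(\xi):=|\xi|^2$. For $s\in[0,1]$ consider the Hilbert space
\[
\HH^s_0(\Omega):=\Big\{u\in L^2(\Omega):\ \|u\|_s^2:=\int_{\R^d}(1+g_s)|\widehat u|^2\ud\xi<+\infty\Big\}.
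\]
\begin{lemma}\label{lem:density}
For every $s\in[0,1]$, $\Cc(\Omega)$ is dense in $\HH^s_0(\Omega)$.
\end{lemma}
\begin{proof}
If $u\in\HH^s_0(\Omega)$ and $\chi\in\Cc(\R^d)$, then $\chi u\in\HH^s_0(\Omega)$. For $s=1$ this is the product rule. For $s<1$ it follows from \eqref{Fhat} and
\[
\|\tau_z(\chi u)-\chi u\|\le\|\chi\|_{L^\infty}\|\tau_zu-u\|+|z|\,\|\nabla\chi\|_{L^\infty}\|u\| .
\]
By a partition of unity, we may thus assume that $u$ is compactly supported either in $\Omega$, or in an open cylinder in which $\Omega$ is the region above a graph. Let $e$ be zero in the first case, and the upward direction in the second. For small $\ep>0$, the function $u(\cdot-\ep e)$ has compact support in $\Omega$. Its convolution $u_\ep$ with a standard mollifier of sufficiently small radius $\delta(\ep)\le\ep$ therefore belongs to $\Cc(\Omega)$. Now $\widehat{u_\ep}=\theta_\ep\widehat u$, where $|\theta_\ep|\le1$ and $\theta_\ep\to1$ pointwise as $\ep\to0$. By dominated convergence, $\|u_\ep-u\|_s\to0$.
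\end{proof}

In particular, $\HH^1_0(\Omega)=H^1_0(\Omega)$. Since $\|\tau_zu-u\|^2=2\|u\|^2$ for $|z|>\operatorname{diam}\Omega$, for every $s\in(0,1)$ there is $\kappa_s>0$ such that
\begin{equation}\label{poincare}
F^s(u)\ge\kappa_s\|u\|^2\qquad\text{for every }u\in L^2(\Omega).
\end{equation}
So for these $s$ the space $\HH^s_0(\Omega)$ is the completion of $\Cc(\Omega)$ in the Gagliardo seminorm, which is the definition used in \cite{CDKNP}.

\section{Gradient flows of quadratic functionals defined by a Fourier multiplier}\label{sec:general}
Here we isolate the structure shared by the three problems, and prove that the flows depend continuously on it.

\begin{definition}\label{def:adm}
Let $M>0$. A pair $(m,P)$ is \emph{$M$-admissible} if $m$ is an even measurable function with $0\le m(\xi)\le M|\xi|^2$, $P$ is a symmetric operator on $L^2(\Omega)$ of norm at most $M$, and $\Cc(\Omega)$ is dense in the Hilbert space
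\[
V:=\Big\{u\in L^2(\Omega):\ \|u\|_V^2:=\int_{\R^d}(1+m)|\widehat u|^2\ud\xi<+\infty\Big\}.
\]
\end{definition}
For $u,v\in V$ and $\ffi\in\Cc(\Omega)$ we put
\[
a(u,v):=\int_{\R^d}m\,\widehat u\,\overline{\widehat v}\ud\xi+\langle Pu,v\rangle,\qquad E(u):=\frac12a(u,u),\qquad L\ffi:=m(D)\ffi+P\ffi ,
\]
where $m(D)\ffi\in L^2(\Omega)$ is the restriction to $\Omega$ of the inverse Fourier transform of $m\widehat\ffi$. By Plancherel's theorem, $a(u,\ffi)=\langle u,L\ffi\rangle$. A \emph{solution} on $[0,T]$ of
\begin{equation}\label{cauchy}
u_t=-Lu,\qquad u(0)=u_0
\end{equation}
is a function $u\in H^1([0,T];L^2(\Omega))$ with $u(0)=u_0$ such that, for a.e.\ $t$, $u(t)\in V$ and
\begin{equation}\label{weak}
\langle u_t(t),\ffi\rangle=-\langle u(t),L\ffi\rangle\qquad\text{for every }\ffi\in\Cc(\Omega).
\end{equation}
Thus the distribution $Lu(t)$, defined by duality, belongs to $L^2(\Omega)$ and equals $-u_t(t)$. A solution on $[0,+\infty)$ is a function which is a solution on every $[0,T]$.

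\begin{proposition}\label{prop:flow}
Let $(m,P)$ be $M$-admissible and let $u_0\in V$. Then \eqref{cauchy} has a unique solution $u$ on every $[0,T]$, hence on $[0,+\infty)$. The function $\Phi(t):=\|u(t)\|^2$ is convex and of class $C^1$. For every $t\ge0$ we have $u(t)\in V$ and
\begin{gather}
\Phi(t)=\langle u(2t),u_0\rangle\le e^{2Mt}\|u_0\|^2,\qquad \Phi'(t)=-4E(u(t)),\label{Phi}\\
E(u(t))+\int_0^t\|u_t(r)\|^2\ud r=E(u_0).\label{energy}
\end{gather}
\end{proposition}
\begin{proof}
\emph{Uniqueness.} Let $w$ be the difference of two solutions. By density, for a.e.\ $t$ we have $\langle w_t(t),v\rangle=-a(w(t),v)$ for all $v\in V$. Taking $v=w(t)$ gives $\frac{\mathrm d}{\mathrm dt}\|w\|^2\le2M\|w\|^2$, so $w=0$.

\emph{Existence.} The form $a$ is symmetric, densely defined and bounded below by $-M\|\cdot\|^2$. It is closed, because $V$ is complete. By the representation theorem for such forms \cite[Chapter VI, Theorems 2.1, 2.6 and 2.23]{Ka}, there is a self-adjoint operator $A\ge-M$ on $L^2(\Omega)$ with the following properties. If $\mu_v$ denotes the spectral measure of $A$ at $v$, then $v\in V$ if and only if $\int|\lambda|\ud\mu_v<+\infty$, and in this case $a(v,v)=\int\lambda\ud\mu_v$. Moreover, $a(v,w)=\langle Av,w\rangle$ for $v\in D(A)$ and $w\in V$.

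Set $u(t):=e^{-tA}u_0$ and $\mu:=\mu_{u_0}$. By the spectral theorem, $u$ is continuous on $[0,+\infty)$ and smooth on $(0,+\infty)$, where $u_t=-Au$. This gives \eqref{weak}. Furthermore,
\[
\Phi(t)=\langle u(2t),u_0\rangle=\int e^{-2t\lambda}\ud\mu,\qquad
2E(u(t))=\int\lambda e^{-2t\lambda}\ud\mu,\qquad
\|u_t(t)\|^2=\int\lambda^2e^{-2t\lambda}\ud\mu ,
\]
the last formula for $t>0$. Since $\int|\lambda|\ud\mu<+\infty$, the function $\Phi$ is $C^1$ up to $t=0$ and \eqref{Phi} holds. For $t>0$ we get $\Phi''=4\|u_t\|^2\ge0$. Integrating this identity yields \eqref{energy}, and in particular $u\in H^1([0,T];L^2(\Omega))$.
\end{proof}

In the next statement, $V_n$, $E_n$ and $L_n$ are the objects associated with $(m_n,P_n)$.

\begin{theorem}\label{thm:stab}
Let $(m_n,P_n)$ and $(m,P)$ be $M$-admissible, with $M$ independent of $n$. Assume that $m_n\to m$ pointwise and that $P_nv\to Pv$ for every $v\in L^2(\Omega)$. Let $u^n_0\in V_n$ satisfy $u_0^n\to u_0$ in $L^2(\Omega)$ and $S:=\sup_nE_n(u^n_0)<+\infty$. Then $u_0\in V$. If $u^n$ solves $u^n_t=-L_nu^n$, $u^n(0)=u_0^n$, and $u$ solves \eqref{cauchy}, then for every $T>0$:
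\begin{itemize}
\item[(i)] $u^n\weakly u$ in $H^1([0,T];L^2(\Omega))$;
\item[(ii)] $\|u^n(t)-u(t)\|\to0$ for every $t\ge0$, and $E_n(u^n(t))\to E(u(t))$ for every $t>0$;
\item[(iii)] $u^n\to u$ strongly in $H^1([0,T];L^2(\Omega))$ if and only if $E_n(u_0^n)\to E(u_0)$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Proof of (i).} By \eqref{energy} and \eqref{Phi}, for $t\in[0,T]$,
\begin{equation}\label{bound}
\frac12\int_{\R^d}m_n|\widehat{u^n(t)}|^2\ud\xi+\int_0^t\|u^n_t\|^2\ud r\le S+\frac M2e^{2MT}\sup_k\|u^k_0\|^2 .
\end{equation}
Hence $\{u^n\}$ is bounded in $H^1([0,T];L^2(\Omega))$. Let $v$ be the weak limit of a subsequence. Evaluation at a fixed time is a bounded linear map, so along this subsequence $u^n(t)\weakly v(t)$ in $L^2(\Omega)$ for every $t\in[0,T]$. Since $\Omega$ is bounded, we can test with $e^{-ix\cdot\xi}$ and obtain $\widehat{u^n(t)}\to\widehat{v(t)}$ pointwise. By Fatou's lemma and \eqref{bound}, $v(t)\in V$ for every $t$. In particular, $u_0=v(0)\in V$.

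Let $\ffi\in\Cc(\Omega)$. By dominated convergence, $m_n\widehat\ffi\to m\widehat\ffi$ in $L^2(\R^d)$, so $L_n\ffi\to L\ffi$ in $L^2(\Omega)$. We can therefore pass to the limit in the time integral of \eqref{weak}, written for $u^n$, and find
\[
\langle v(t)-u_0,\ffi\rangle=-\int_0^t\langle v(r),L\ffi\rangle\ud r\qquad\text{for every }t\in[0,T].
\]
Differentiating, we see that $v$ satisfies \eqref{weak} at each time at which it is differentiable. By uniqueness, $v=u$, and the whole sequence converges. As $T$ is arbitrary, $u^n(t)\weakly u(t)$ for every $t\ge0$.

\emph{Proof of (ii).} Let $\Phi_n(t):=\|u^n(t)\|^2$. Since $u^n(2t)\weakly u(2t)$ and $u_0^n\to u_0$,
\[
\Phi_n(t)=\langle u^n(2t),u^n_0\rangle\to\langle u(2t),u_0\rangle=\Phi(t).
\]
So the weak convergence of $u^n(t)$ is strong. By convexity, for $0<h<t$,
\[
\frac{\Phi_n(t)-\Phi_n(t-h)}{h}\le\Phi_n'(t)\le\frac{\Phi_n(t+h)-\Phi_n(t)}{h}.
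\]
Letting $n\to+\infty$ and then $h\to0$, we get $\Phi_n'(t)\to\Phi'(t)$. By \eqref{Phi}, this means that $E_n(u^n(t))\to E(u(t))$.

\emph{Proof of (iii).} By (ii) and dominated convergence, $u^n\to u$ in $L^2((0,T);L^2(\Omega))$. Using first (i), and then \eqref{energy} and (ii) at time $T$, we obtain
\[
\int_0^T\|u^n_t-u_t\|^2\ud t=\int_0^T\|u^n_t\|^2\ud t-\int_0^T\|u_t\|^2\ud t+o(1)=E_n(u^n_0)-E(u_0)+o(1).\qedhere
\]
\end{proof}

\section{The limits of the $s$-fractional heat flows}\label{sec:main}
It remains to write the fractional equations in the form \eqref{cauchy}.

\subsection{The operators and their symbols}
With the normalization of \cite{CDKNP}, for $\ffi\in\Cc(\Omega)$ and $s\in(0,1)$,
\begin{align*}
(-\Delta)^s\ffi(x)&:=\int_{\R^d}\frac{2\ffi(x)-\ffi(x+z)-\ffi(x-z)}{|z|^{d+2s}}\ud z,\\
(-\Delta)^0\ffi(x)&:=\int_{B_1}\frac{2\ffi(x)-\ffi(x+z)-\ffi(x-z)}{|z|^{d}}\ud z-2\int_{\R^d\setminus B_1}\frac{\ffi(x+z)}{|z|^d}\ud z .
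\end{align*}
These operators act on $\HH^s_0(\Omega)$ and $\HH^0_0(\Omega)$ by duality, as in \eqref{weak}. The Fourier transform of the numerator $2\ffi-\tau_z\ffi-\tau_{-z}\ffi$ is $(2-2\cos(z\cdot\xi))\widehat\ffi$. Hence, in $\Omega$,
\[
(-\Delta)^s\ffi=g_s(D)\ffi+\frac{d\omega_d}{s}\ffi-K_s\ffi,\qquad(-\Delta)^0\ffi=g_0(D)\ffi-K_0\ffi .
\]
Together with \eqref{Fhat} and \eqref{split}, this gives the following table, in which each family is followed by its limit.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
E&L&m&P&V\\ \hline
sF^s&s(-\Delta)^s&sg_s&d\omega_d-sK_s&\HH^s_0(\Omega)\\
F^0&d\omega_d&0&d\omega_d&L^2(\Omega)\\ \hline
\hat F^s&(-\Delta)^s-\frac{d\omega_d}{s}&g_s&-K_s&\HH^s_0(\Omega)\\
\hat F^0&(-\Delta)^0&g_0&-K_0&\HH^0_0(\Omega)\\ \hline
(1-s)F^s&(1-s)(-\Delta)^s&(1-s)g_s&(1-s)\big(\frac{d\omega_d}{s}-K_s\big)&\HH^s_0(\Omega)\\
F^1&-\frac{\omega_d}{2}\Delta&\frac{\omega_d}{2}|\xi|^2&0&H^1_0(\Omega)
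\end{array}
\end{equation}

\subsection{The main results}
The next three statements contain \cite[Theorems 4.4--4.6]{CDKNP}. In each of them $\{s_n\}\subset(0,1)$, the data $u_0^n\in\HH^{s_n}_0(\Omega)$ converge to $u_0$ in $L^2(\Omega)$, and solutions on $[0,+\infty)$ are meant as in Section \ref{sec:general}, with the space $V$ given by \eqref{table}.

\begin{theorem}\label{thm:A}
Let $s_n\to0^+$, $E_n:=s_nF^{s_n}$ and $E:=F^0$, and assume that $\sup_nE_n(u_0^n)<+\infty$. Then the problems
\[
\begin{cases}u^n_t=-s_n(-\Delta)^{s_n}u^n\\ u^n(0)=u_0^n\end{cases}
\qquad\text{and}\qquad
\begin{cases}u_t=-d\omega_d\,u\\ u(0)=u_0\end{cases}
\]
have unique solutions, $u^n\in H^1([0,+\infty);L^2(\Omega))$, and $(-\Delta)^{s_n}u^n(t)\in L^2(\Omega)$ for a.e.\ $t$. Moreover, for every $T>0$:
\begin{itemize}
\item[(a)] $u^n\weakly u$ in $H^1([0,T];L^2(\Omega))$;
\item[(b)] $u^n(t)\to u(t)$ in $L^2(\Omega)$ for every $t\ge0$, and $E_n(u^n(t))\to E(u(t))$ for every $t>0$;
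\item[(c)] the convergence in {\rm(a)} is strong if and only if $E_n(u^n_0)\to E(u_0)$, in which case the energies converge for every $t\ge0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $s_n\to0^+$, $E_n:=\hat F^{s_n}$ and $E:=\hat F^0$, and assume that $\sup_nE_n(u_0^n)<+\infty$. Then $u_0\in\HH^0_0(\Omega)$, and the problems
\[
\begin{cases}u^n_t=-(-\Delta)^{s_n}u^n+\frac{d\omega_d}{s_n}u^n\\ u^n(0)=u_0^n\end{cases}
\qquad\text{and}\qquad
\begin{cases}u_t=-(-\Delta)^0u\\ u(0)=u_0\end{cases}
\]
have unique solutions, with $u^n(t)\in\HH^{s_n}_0(\Omega)$ and $u(t)\in\HH^0_0(\Omega)$ for every $t\ge0$. For a.e.\ $t$, both $(-\Delta)^{s_n}u^n(t)$ and $(-\Delta)^0u(t)$ belong to $L^2(\Omega)$. Conclusions {\rm(a)--(c)} hold for every $T>0$.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $s_n\to1^-$, $E_n:=(1-s_n)F^{s_n}$ and $E:=F^1$, and assume that $\sup_nE_n(u_0^n)<+\infty$. Then $u_0\in H^1_0(\Omega)$, and the problems
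\[
\begin{cases}u^n_t=-(1-s_n)(-\Delta)^{s_n}u^n\\ u^n(0)=u_0^n\end{cases}
\qquad\text{and}\qquad
\begin{cases}u_t=\frac{\omega_d}{2}\Delta u\\ u(0)=u_0\end{cases}
\]
have unique solutions, with $u^n\in H^1([0,+\infty);L^2(\Omega))$ and $u(t)\in H^1_0(\Omega)$ for every $t\ge0$. For a.e.\ $t$, both $(-\Delta)^{s_n}u^n(t)$ and $\Delta u(t)$ belong to $L^2(\Omega)$. Conclusions {\rm(a)--(c)} hold for every $T>0$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Take $(m_n,P_n)$ from the relevant block of \eqref{table} with $s=s_n$, and take $(m,P)$ from the second row of that block. We have $\sup_ns_n<1$ in the first two cases and $\inf_ns_n>0$ in the third. So, by Lemmas \ref{lem:symbols} and \ref{lem:density}, all these pairs are $M$-admissible for a single $M$. By Lemma \ref{lem:symbols}, $m_n\to m$ pointwise and $P_n\to P$ in operator norm.

Proposition \ref{prop:flow} and Theorem \ref{thm:stab} now give all the assertions, except that $u^n\in H^1([0,+\infty);L^2(\Omega))$ in Theorems \ref{thm:A} and \ref{thm:C}. In these two cases $E_n$ is a positive multiple of $F^{s_n}$. Thus $\|u^n(t)\|^2$ decays exponentially by \eqref{Phi} and \eqref{poincare}, and $\int_0^{+\infty}\|u_t^n\|^2\ud t\le E_n(u_0^n)$ by \eqref{energy}.
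\end{proof}

\begin{remark}\label{rem:misprints}
Some points in the arXiv version of \cite{CDKNP} cannot be taken literally. In each case we have followed the reading that the proofs given there support.

(1) The factor $\frac12$ in $F^s$ is missing from its definition there. It is used in the computations, and it is required by \eqref{split} and by the constants in $F^0$ and $F^1$.

(2) In \cite[Theorem 4.5]{CDKNP} the convergence for general data is printed with a strong arrow, while the introduction there announces weak convergence. Strong convergence can fail. Indeed, $g_s\ge g_0$, and $g_0(\xi)\to+\infty$ as $|\xi|\to+\infty$ by the Riemann--Lebesgue lemma. The Fourier transforms of an $L^2$-orthonormal sequence in $\Cc(\Omega)$ tend to zero boundedly and pointwise, so $\hat F^s$ diverges along it for every $s\in[0,1)$. Hence there are data $u_0^n\to0$ with $\hat F^{s_n}(u_0^n)=1$, and (c) applies.

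(3) In \cite[Theorems 4.5 and 4.6]{CDKNP} some solutions are said to be $H^1$ in time with values in the energy space $V$. This must be read as: $V$-valued, and $H^1$ in time with values in $L^2(\Omega)$. In the notation of the proof of Proposition \ref{prop:flow}, $\int_\delta^T\|u_t\|_V^2\ud t$ is comparable to
\[
\int_\delta^T\!\!\int(\lambda+M+1)\lambda^2e^{-2t\lambda}\ud\mu\ud t .
\]
So $u\in H^1([\delta,T];V)$ for every $\delta>0$, whereas $u\in H^1([0,T];V)$ if and only if $u_0\in D(A)$. The operators in question are unbounded, as in (2), so $D(A)\ne V$.

(4) For the renormalized flows of \cite[Theorem 4.5]{CDKNP}, $H^1$ regularity on $[0,+\infty)$ must be read locally in time. By \eqref{split} and scaling, if $\Omega$ is a large ball there is $u_0$ with $\hat F^s(u_0)<0$. Then $\Phi'(0)>0$, and $\|u(t)\|\to+\infty$ by convexity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{At} H. Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, Boston, 1984.

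\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{CW} H. Chen, T. Weth, The Dirichlet problem for the logarithmic Laplacian, \emph{Comm. Partial Differential Equations} \textbf{44} (2019), 1100--1139.

\bibitem{CtE} R. Chill, A. F. M. ter Elst, Weak and strong approximation of semigroups on Hilbert spaces, arXiv:1609.00040.

\bibitem{CDKNP} V. Crismale, L. De Luca, A. Kubin, A. Ninno, M. Ponsiglione, The variational approach to $s$-fractional heat flows and the limit cases $s\to0^+$ and $s\to1^-$, \emph{J. Funct. Anal.} \textbf{284} (2023), 109851. Numbering refers to arXiv:2107.13828.

\bibitem{DMPS} L. De Luca, M. Morini, M. Ponsiglione, E. Spadaro, Parabolic $\alpha$-Riesz flows and limit cases $\alpha\to0^+$, $\alpha\to d^-$, arXiv:2306.09795.

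\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, \emph{Bull. Sci. Math.} \textbf{136} (2012), 521--573.

\bibitem{FKV} G. F. Foghem Gounoue, M. Kassmann, P. Voigt, Mosco convergence of nonlocal to local quadratic forms, arXiv:1903.09610.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, Berlin, 1976.

\bibitem{KRS} T. Klimsiak, A. Rozkosz, L. S\l omi\'nski, Stability of solutions to semilinear exterior Dirichlet problems under convergence of L\'evy symbols, arXiv:2610.07963.

\bibitem{KPT} A. Kubin, V. Pagliari, A. Tribuzio, Second-order asymptotics of fractional Gagliardo seminorms as $s\to1^-$ and convergence of the associated gradient flows, arXiv:2410.17829.

\bibitem{KSS} A. Kubin, G. Saracco, G. Stefani, On the $\Gamma$-limit of weighted fractional energies, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, doi:10.1017/prm.2025.10100.

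\bibitem{MS} V. Maz'ya, T. Shaposhnikova, On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces, \emph{J. Funct. Anal.} \textbf{195} (2002), 230--238.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{Mo} U. Mosco, Composite media and asymptotic Dirichlet forms, \emph{J. Funct. Anal.} \textbf{123} (1994), 368--421.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\bibitem{SU} K. Suzuki, T. Uemura, On instability of global path properties of symmetric Dirichlet forms under Mosco-convergence, arXiv:1412.0725.

\end{thebibliography}

\end{document}
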